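\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Meyer's theorem and Hardy spaces for Witten Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all smooth potentials $\phi$ on $\RR^n$, or on a manifold of bounded geometry, for which Meyer's theorem on Gaussian Sobolev spaces remains true with the weight $e^{-\phi}$. The answer is independent of $p$ and is expressed through an admissibility function. For these potentials we also obtain an atomic decomposition of the Hardy space defined by the Riesz transform.
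\end{abstract}

\section{Introduction}

Gaussian harmonic analysis rests on a theorem of Meyer \cite{M84}, which identifies the domains of the powers of the Ornstein--Uhlenbeck operator with the Gaussian Sobolev spaces. The statement makes sense for any potential $\phi$ on a Riemannian manifold $X$ with volume measure $\mu$. Put $d\gamma=e^{-\phi}d\mu$, let $L=-\Delta+\nabla\phi\cdot\nabla$ be the \emph{Witten Laplacian}, and write $\cL=1+L$. For $k\ge1$ and $1<p<\infty$ one asks whether
\begin{equation}\tag{M$_{k,p}$}
 \cL^{-k/2}\colon L^p(\gamma)\to W^{k,p}(\gamma)\quad\text{is an isomorphism.}
\end{equation}
This contains the boundedness of the Riesz transform $\nabla^k\cL^{-k/2}$ as well as the reverse inequality.

Most of the literature concerns $k=1$. Bakry \cite{B87} proved (M$_{1,p}$) when $\mathrm{Ric}+\nabla^2\phi$ is bounded below. Following Ouyang, Spector, and Stockdale \cite{OSS}, Chen, Jiang, Li, and Li \cite{CJLL} recently showed that the first order Riesz transform on a complete manifold is always bounded for $p\le2$. Chen, Duong, Li, and Yan \cite{CDLY} treat $p>2$ under a pointwise gradient bound for the heat semigroup. For $k\ge2$ there are sufficient conditions which bound the Hessian of $\phi$ by its gradient. Metafune, Pr\"uss, Rhandi, and Schnaubelt \cite{MPRS} obtain (M$_{2,p}$) on $\RR^n$ when $|\nabla^2\phi|\le\ep|\nabla\phi|^2+C_\ep$ for every $\ep>0$, and Wang and Zegarlinski \cite{WZ} compare higher order norms under assumptions of this kind. For polynomial potentials, related $L^2$ estimates come from the theory of Helffer and Nourrigat (see \cite{HN}).

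At $p=1$ the Gaussian theory is organised around the \emph{admissibility function} $\min(1,|x|^{-1})$ of Mauceri and Meda \cite{MM}. It underlies the tent spaces of Maas, van Neerven, and Portal \cite{MvNP} and the Hardy space $\mathfrak h^1(\gamma)$ of Portal \cite{P14}. Amenta and Kemppainen \cite{AK} constructed local tent spaces for general admissibility functions, with the aim of carrying the Hardy space theory over to Witten Laplacians. They left open which potentials are suitable, and how to estimate what happens beyond the admissible scale.

Our main result, Theorem \ref{main}, classifies the smooth potentials for which (M$_{k,p}$) holds at all orders. The manifold has bounded geometry, and nothing is assumed of $\phi$ in advance. It turns out that Meyer's theorem forces an admissibility structure. Let $m(x)\le1$ be the largest radius on which $\phi$ oscillates by at most $1$ around $x$. Then (M$_{k,p}$) holds for all $k$ and one $p$, or equivalently for all $k$ and all $p$, precisely when $|\nabla^k\phi|\lesssim m^{-k}$ for all $k$, the function $m$ varies subexponentially along chains of admissible balls, and wherever $m$ is small a bounded number of admissible steps suffices to lower $\phi$ by $1$. For polynomials this reduces to a single inequality of Harnack type (Corollary \ref{polycor}).

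For the same potentials, and for rougher ones, we construct the Hardy space sought in \cite{AK}. The space of $f\in L^1(\gamma)$ with $\nabla\cL^{-1/2}f\in L^1(\gamma)$ has an atomic decomposition over admissible balls (Theorem \ref{atomic}) and interpolates with $L^2(\gamma)$. In the setting of \cite{AK} it is a quotient of the local tent space. No lower bound on $\nabla^2\phi$ and no formula for the heat kernel is used.

Our constants depend on $X$ and $\phi$, and we do not characterise the first order estimate on its own. Appendix \ref{appA} shows that it can fail for every $p>2$ when $\phi$ is a polynomial. Appendix \ref{appB} explains why we do not imitate the definition of $\mathfrak h^1(\gamma)$: contrary to what is stated in \cite{P14}, the Gaussian Riesz transform is unbounded from that space to $L^1(\gamma)$.

\section{Admissible potentials}\label{setting}

Throughout, $X$ is a complete connected $n$-dimensional Riemannian manifold of bounded geometry: the injectivity radius is positive, and the curvature tensor and all its covariant derivatives are bounded. After multiplying the metric by a constant, normal coordinates on balls of radius $2$ are uniformly bi-Lipschitz, with uniform bounds on all derivatives of the metric. We have $\mu(B(x,s))\le Cs^ne^{Cs}$ for all $s>0$.

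Let $\phi\colon X\to\RR$ be locally Lipschitz. We write $\|\cdot\|_p$ for the norm of $L^p(\gamma)$ and $\|u\|_{k,p}=\sum_{l\le k}\|\nabla^lu\|_p$ for that of $W^{k,p}(\gamma)$, and we take averages $\fint$ with respect to $\mu$. By truncation and mollification, $C_c^\infty(X)$ is dense in $W^{k,p}(\gamma)$ for $p<\infty$. The operator $L$ is defined by the form $\int|\nabla u|^2d\gamma$. Its semigroup is positive and contractive on every $L^p(\gamma)$. For $1<p<\infty$ the semigroup is analytic and $\cL$ has bounded imaginary powers \cite{S70,C83}.

Define the admissibility function and its distance by
\[
 m(x)=\sup\{r\in(0,1]:\osc_{B(x,r)}\phi\le1\},\qquad
 \rho(x,y)=\inf_c\int_c\frac{ds}{m},
\]
the infimum being over curves from $x$ to $y$. The function $m$ is positive and $1$-Lipschitz, and $\osc_{B(x,m(x))}\phi=1$ if $m(x)<1$. A curve of $\rho$-length $\ell$ splits into at most $C(1+\ell)$ arcs, each lying in the ball $B(z,m(z)/20)$ about its initial point. It follows that
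\begin{equation}\label{basic}
 m(y)+d(x,y)\le 2e^{\rho(x,y)}m(x),\qquad |\phi(x)-\phi(y)|\le C(1+\rho(x,y)).
\end{equation}
We consider the following conditions of regularity, slow variation, and descent.
\begin{description}
\item[(R$_k$)] $\phi\in W^{k,\infty}_{\rm loc}(X)$ and $|\nabla^k\phi|\le C_km^{-k}$.
\item[(S)] For every $\ep>0$ there is $C_\ep$ such that $m(y)\le C_\ep e^{\ep\rho(x,y)}m(x)$ for all $x,y$.
\item[(D)] There is $R\ge1$ such that, whenever $m(x)<1/R$, some point $y$ satisfies $\rho(x,y)\le R$ and $\phi(y)\le\phi(x)-1$.
\end{description}

\begin{dfn}
The potential $\phi$ is \emph{admissible} if it satisfies (R$_1$), (S), and (D).
\end{dfn}

Integrating (S) along a curve gives
\begin{equation}\label{dist}
 d(x,y)\lesssim_\ep e^{\ep\rho(x,y)}m(x).
\end{equation}

Fix a maximal family of disjoint balls $B(x_j,m(x_j)/100)$, and set
\[
 m_j=m(x_j),\qquad w_j=e^{-\phi(x_j)},\qquad B_j=B(x_j,m_j/20).
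\]
The balls $\frac12B_j$ cover $X$. On $10B_j$ we have $m\simeq m_j$ and $d\gamma\simeq w_j\,d\mu$, and the balls $10B_j$ have bounded overlap. Choose a partition of unity $\eta_j\in C_c^\infty(B_j)$ and functions $\chi_j\in C_c^\infty(2B_j)$ equal to $1$ on $B_j$, all with $l$th derivatives $O(m_j^{-l})$.

\begin{lem}\label{hardy}
Assume \textup{(S)}. If \textup{(D)} holds, then for all $a\in\RR$ and $1\le p<\infty$,
\begin{equation}\label{H}
 \|m^{a-1}u\|_p\lesssim\|m^a\nabla u\|_p+\|m^au\|_p
\end{equation}
for compactly supported Lipschitz functions $u$. Conversely, \eqref{H} with $a=0$ and $p=2$ implies \textup{(D)}.
\end{lem}

\begin{proof}
Assume (D) and let first $p=1$. Take a small $\delta\le1/R$. Put $y_{j,0}=x_j$ and, as long as $m(y_{j,k})<\delta$, obtain $y_{j,k+1}$ from $y_{j,k}$ by (D). Since $\phi(y_{j,k})\le\phi(x_j)-k$, the sequence either stops at a point where $m\ge\delta$ or leaves every compact set. Write
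\[
 U(y)=\fint_{B(y,m(y)/20)}|u|,\qquad
 G(y)=m(y)^{-n}\int_{\{\rho(y,\cdot)<R+2\}}m(|\nabla u|+|u|)\,d\mu .
\]
The Poincar\'e inequality along a chain of balls gives $|U(y_{j,k})-U(y_{j,k+1})|\lesssim G(y_{j,k})$, and $U(y)\lesssim_\delta G(y)$ when $m(y)\ge\delta$. Hence
\begin{equation}\label{chain}
 \int m^{a-1}|u|\,d\gamma\lesssim\sum_jw_jm_j^{n+a-1}U(x_j)
 \lesssim_\delta\sum_k\sum_jw_jm_j^{n+a-1}G(y_{j,k}).
\end{equation}

Fix $k$ and $z\in X$, and consider the indices $j$ with $\rho(y_{j,k},z)<R+2$. For these $\rho(x_j,z)\le(k+1)R+2$. By \eqref{basic}, (S), and \eqref{dist},
\begin{gather*}
 w_j\lesssim e^{-k}e^{-\phi(z)},\qquad (m_j/m(z))^{\pm1}\lesssim_\ep e^{C\ep k},\\
 d(x_j,z)\le\min\big(C_\ep e^{C\ep k}m(z),\,C+C\delta k\big),
\end{gather*}
where $C$ does not depend on $\ep$ or $\delta$. As the balls $B(x_j,m_j/100)$ are disjoint, the volume bound shows that there are $O_\ep(e^{C(\ep+\delta)k})$ such indices. So \eqref{chain} is at most a constant times
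\[
 \sum_ke^{-k+C(\ep+\delta)k}\int m^a(|\nabla u|+|u|)\,d\gamma,
\]
and the series converges for small $\ep$ and $\delta$. For $p>1$, apply this case to $|u|^p$ with $p(a-1)+1$ in place of $a$, and use H\"older's inequality.

The converse is the volume growth argument of Brooks \cite{Br}. Suppose that $\|u/m\|_2^2\le C_0(\|\nabla u\|_2^2+\|u\|_2^2)$ with $C_0\ge2$. Given an integer $T$, choose $\delta$ with $C_0e^{2T}\delta^2\le1/8$, and let $m(x)<\delta$. Set $v(s)=\int_{\{\rho(x,\cdot)<s\}}m^{-2}d\gamma$. Testing with $\min(1,(s+1-\rho(x,\cdot))_+)$ gives
\[
 v(s)\le C_0\big(v(s+1)-v(s)\big)+\tfrac12v(s+1)\qquad(s\le T-1).
\]
Thus $v(T)\gtrsim e^{cT}v(1)\gtrsim e^{cT}m(x)^{n-2}e^{-\phi(x)}$, with $c>0$ depending only on $C_0$. The set $\{\rho(x,\cdot)<T\}$ lies in $B(x,1)$. If $\phi>\phi(x)-1$ on this set, then (S) and \eqref{dist} give $v(T)\lesssim_\ep e^{(n+2)\ep T}m(x)^{n-2}e^{-\phi(x)}$. This is impossible for small $\ep$ and large $T$, so (D) holds with $R=\max(T,1/\delta)$.
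\end{proof}

For admissible $\phi$, repeated application of \eqref{H} to the functions $|\nabla^lu|$ shows that
\begin{equation}\label{norms}
 \|u\|_{k,p}\simeq\sum_{l\le k}\|m^{l-k}\nabla^lu\|_p,\qquad u\in W^{k,p}(\gamma),\quad 1\le p<\infty.
\end{equation}

\begin{example}[Slowly varying gradients]\label{ex1}
Let $\phi\in C^2(X)$, and suppose that for each $\ep>0$ there is $C_\ep\ge1$ such that $|\nabla^2\phi|\le\ep|\nabla\phi|^2$ wherever $|\nabla\phi|\ge C_\ep$. This includes the condition of \cite{MPRS} and condition (H) of \cite{AK}.

\begin{claim}
The potential $\phi$ is admissible, and $m\simeq\tilde m:=\min(1,|\nabla\phi|^{-1})$.
\end{claim}

\begin{proof}
The function $m_\ep=1/\max(C_\ep,|\nabla\phi|)$ is $\ep$-Lipschitz and comparable to $\tilde m$. Taking $\ep=1/10$, we get $m\gtrsim\tilde m$. If $|\nabla\phi(x)|\ge2C_{1/10}$, then $|\nabla\phi|$ stays within a factor $2$ of $|\nabla\phi(x)|$ on $B(x,4\tilde m(x))$. A curve of steepest descent of length $3\tilde m(x)$ therefore lowers $\phi$ by more than $1$. This gives $m\lesssim\tilde m$, (R$_1$), and (D). Finally $|\nabla\log m_\ep|\le\ep|\nabla\phi|\le C\ep/m$ for every $\ep$, which gives (S).
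\end{proof}

The argument also covers the potentials $a+a'\dist(\cdot,\Omega)^2$ of \cite{AK}: replace $|\nabla\phi|$ by $2a'\dist(\cdot,\Omega)$, and descend along a shortest geodesic to $\overline\Omega$. No bound of the Hessian by the gradient is necessary, however. On $\RR$ the potential $x^2+10\sin(x^2)$ has $m\simeq(1+|x|)^{-1}$ and satisfies all our conditions.
\end{example}

\begin{example}[Polynomials]
Let $\phi$ be a real polynomial of degree $N$ on $\RR^n$.\footnote{It is stated in \cite{AK} that all polynomials satisfy condition (B) of that paper, namely $|\phi''|\le M|\phi'|$ along lines wherever $|\phi'|>1$. This fails for $x^2y^2$ in the $x$-direction at the points $(y^{-2},y)$.} Consider the following condition.
\begin{description}
\item[(P)] There is $C$ such that for all $x\in\RR^n$ and $0<r\le1$,
\[
 \phi>\phi(x)-1\ \text{on }B(x,r)\quad\Longrightarrow\quad\phi\le\phi(x)+C\ \text{on }B(x,r).
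\]
\end{description}

\begin{claim}\label{poly}
Conditions \textup{(R$_k$)} and \textup{(S)} always hold, and \textup{(D)} is equivalent to \textup{(P)}.
\end{claim}

\begin{proof}
Equivalence of norms in finite dimensions gives
\begin{equation}\label{oscpoly}
 \osc_{B(x,r)}\phi\simeq\sum_{|\alpha|\ge1}r^{|\alpha|}|\partial^\alpha\phi(x)|,\qquad
 \frac1{m}\simeq1+\sum_{|\alpha|\ge1}|\partial^\alpha\phi|^{1/|\alpha|},
\end{equation}
whence (R$_k$). Put $s=|x-y|/m(x)$ and $t=m(y)/m(x)$. Taylor expansion at $x$ and at $y$ gives $1/t\lesssim(1+s)^N$ and $t\lesssim(1+s/t)^N$. The latter implies $t\lesssim(1+s)^{N/(N+1)}$. Integrating these bounds along curves, we obtain
\[
 (1+s)^{1/(N+1)}\lesssim1+\rho(x,y)\lesssim(1+s)^{N+1}.
\]
Thus $t\lesssim(1+\rho(x,y))^N$, which proves (S). It also follows that (D) is equivalent to this statement: if $r\le1$ and $\phi>\phi(x)-1$ on $B(x,r)$, then $r\lesssim m(x)$. By \eqref{oscpoly} this is (P).
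\end{proof}

Harmonic polynomials satisfy (P), by the mean value property and equivalence of norms. So does $x^2y^2+x^2+y^2$, for which $1/m\simeq1+|\nabla\phi|$ and steepest descent gives (D). On the other hand, $x^2y^4+x^2+y^2$ violates (P) on the balls $B((0,y),1/(2y))$.
\end{example}

\section{Meyer's theorem: the reflexive range}

\subsection{Sufficiency}

The next lemma controls the resolvent beyond the admissible scale. Its proof uses Agmon's method of exponential weights \cite{Ag}.

\begin{lem}\label{rellich}
Let $\phi$ be admissible, $a\in\RR$, and $1<p<\infty$. Then
\[
 \|m^{-a-2}\cL^{-1}f\|_p\lesssim\|m^{-a}f\|_p
\]
for all bounded $f$ with compact support.
\end{lem}

\begin{proof}
By positivity we may assume $f\ge0$. By monotone convergence it suffices to estimate the solution $u$ of $\cL u=f$ in a bounded domain with zero boundary values. This solution is bounded and non-negative. Put $b=p(a+2)-2$ and
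\[
 \psi(x)=\sup_y\{-b\log m(y)-\ep\rho(x,y)\}.
\]
By (S) we have $e^\psi\simeq_\ep m^{-b}$, while $|\nabla\psi|\le\ep/m$. Let
\[
 I=\int m^{-2}u^pe^\psi d\gamma,\qquad
 J=\int_{\{u>0\}}\big(u^{p-2}|\nabla u|^2+u^p\big)e^\psi d\gamma .
\]
Test the equation with $((u+\sigma)^{p-1}-\sigma^{p-1})e^\psi$ and let $\sigma\to0$. This shows that $J$ is finite and that $J\lesssim\int fu^{p-1}e^\psi d\gamma+\ep\sqrt{IJ}$. The Hardy inequality \eqref{H}, applied to $u^{p/2}e^{\psi/2}$, gives $I\lesssim J+\ep^2I$. The constants in these two estimates are independent of $\ep$. Fixing $\ep$ small, we get $I\lesssim\int fu^{p-1}e^\psi d\gamma$. Since $b=a+(a+2)(p-1)$, H\"older's inequality finishes the proof.
\end{proof}

\begin{prop}\label{suff}
Let $\phi$ be admissible and $1<p<\infty$. Then \textup{(M$_{1,p}$)} and \textup{(M$_{2,p}$)} hold. If $\phi$ satisfies every \textup{(R$_l$)}, then \textup{(M$_{k,p}$)} holds for every $k$.
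\end{prop}

\begin{proof}
Let $k\ge0$ and assume (R$_l$) for $l\le k+1$. By \eqref{norms} and the Leibniz rule, $\|\cL u\|_{k,p}\lesssim\|u\|_{k+2,p}$ for $u\in C_c^\infty$. Next let $f\in C_c^\infty$ and $u=\cL^{-1}f$. After rescaling $2B_j$ to unit size, the operators $m_j^2\cL$ are uniformly elliptic with coefficients bounded in $W^{k,\infty}$. Summing the interior $L^p$ estimates \cite[Chapter 9]{GT} over $j$ gives
\[
 \sum_{l\le k+2}\|m^{l-k-2}\nabla^lu\|_p\lesssim\sum_{l\le k}\|m^{l-k}\nabla^lf\|_p+\|m^{-k-2}u\|_p\lesssim\|f\|_{k,p},
\]
by Lemma \ref{rellich} and \eqref{norms}. By density, $\cL^{-1}\colon W^{k,p}(\gamma)\to W^{k+2,p}(\gamma)$ is an isomorphism.

It remains to prove (M$_{1,p}$). Since $\cL$ has bounded imaginary powers, the domain of $\cL^{1/2}$ is $[L^p(\gamma),W^{2,p}(\gamma)]_{1/2}$ \cite[1.15.3]{T}. Let $e_j(z)=\exp_{x_j}(m_jz)$. By \eqref{norms}, the maps $u\mapsto((\eta_ju)\circ e_j)_j$ and $(v_j)_j\mapsto\sum_j\chi_j\,(v_j\circ e_j^{-1})$ make $W^{k,p}(\gamma)$ a retract of the space with norm
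\[
 \Big(\sum_jw_jm_j^{n-kp}\|v_j\|^p_{W^{k,p}(\RR^n)}\Big)^{1/p},\qquad k=0,1,2.
\]
The middle one of these spaces is the complex midpoint of the other two. Hence the domain is $W^{1,p}(\gamma)$ \cite[1.2.4 and 1.18.1]{T}.
\end{proof}

\subsection{Necessity}

Now let $\phi$ be an arbitrary smooth potential, and write $V=1+|\nabla\phi|$. We first extract from Meyer's theorem a family of $L^2$ inequalities.

\begin{lem}\label{nec1}
Suppose that \textup{(M$_{k,p}$)} holds for one $p\in(1,\infty)$ and all $k$. Then every \textup{(R$_k$)} holds, and
\begin{equation}\label{Vk}
 \|V^ku\|_2\le C_k\|\cL^{k/2}u\|_2,\qquad k\ge1.
\end{equation}
\end{lem}

\begin{proof}
Both $\cL$ and $\Delta$ are bounded from $W^{k+2,p}(\gamma)$ to $W^{k,p}(\gamma)$, and hence so is $Z=\nabla\phi\cdot\nabla$. For $0<r\le1$ put $N_k(u)=\sum_{l\le k}r^l\|\nabla^lu\|_p$. Then, uniformly in $r$,
\begin{equation}\label{Z}
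 N_k(r^2Zu)\lesssim N_{k+2}(u).
\end{equation}
Take $r=m(x)$ and $u=\zeta z_i/r$. Here $z_i$ is a normal coordinate at $x$, and $\zeta$ is a standard cutoff supported in $B(x,r)$ and equal to $1$ on $B(x,r/2)$. The density of $\gamma$ is constant on $B(x,r)$ up to a factor $e$. So \eqref{Z} bounds the components of $r\nabla\phi$ in every rescaled Sobolev norm on $B(x,r/2)$, and Sobolev embedding gives all the conditions (R$_k$).

For any $r\le1$ there are functions $h_1,\dots,h_J$, with $J$ independent of $r$, such that $|\nabla^lh_i|\lesssim r^{-l}$ for $l\ge0$ and $\max_i|\nabla h_i\cdot\xi|\gtrsim|\xi|/r$ for all tangent vectors $\xi$. To find them, cover $X$ by balls of radius $r/2$ which split into boundedly many families with disjoint doubles, and sum the functions $\zeta z_i/r$ over each family. Since $(Zh_i)u=Z(h_iu)-h_iZu$, \eqref{Z} gives $N_k(r^2(Zh_i)u)\lesssim N_{k+2}(u)$. By iteration,
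\[
 \|(rV)^ku\|_p\lesssim N_{2k}(u).
\]
For $u=e^{-r^2\cL}f$ the right side is $O(\|f\|_p)$, by the hypothesis and analyticity. Therefore
\[
 \|\ind_{\{V\ge\lambda\}}e^{-r^2\cL}\|_{L^p\to L^p}\le C_k(r\lambda)^{-k}\qquad\text{for all }k.
\]
These operators are contractions on $L^1$ and $L^\infty$. As $k$ is arbitrary, interpolation gives the same bounds on $L^2$.

For $i,l\ge0$ let $\Pi_i$ be the spectral projection of $\cL^{1/2}$ for $[2^i,2^{i+1})$, and let $E_l=\{2^l\le V<2^{l+1}\}$. Taking $r=2^{-i}$, we find $\|\ind_{E_l}\Pi_i\|\lesssim_k\min(1,2^{(k+1)(i-l)})$. Consequently
\[
 2^{kl}\|\ind_{E_l}u\|_2\lesssim\sum_i2^{-|l-i|}\,2^{ki}\|\Pi_iu\|_2,
\]
and \eqref{Vk} follows from Young's inequality.
\end{proof}

The inequalities \eqref{Vk} say that a solution must be very small where the drift is large. Harnack's inequality limits its decay to a fixed exponential rate in $\rho$. Comparing the two yields (S).

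\begin{lem}\label{nec2}
If \textup{(R$_k$)} and \eqref{Vk} hold for all $k$, then \textup{(S)} and \textup{(D)} hold.
\end{lem}

\begin{proof}
Fix $y$, put $r=m(y)$, and let $\zeta\ge0$ be a standard cutoff supported in $B(y,r/10)$ and equal to $1$ on $B(y,r/20)$. The function $u=\cL^{-1}(r^{-2}\zeta)$ is a positive supersolution. By \eqref{Vk} and the conditions (R$_l$),
\begin{equation}\label{upper}
 \|V^{2k}u\|_2\le C_kr^{-2}\|\cL^{k-1}\zeta\|_2\le C_kr^{-2k}\gamma(B(y,r))^{1/2}.
\end{equation}
From $\int u\,\cL\zeta\,d\gamma=r^{-2}\int\zeta^2d\gamma$ we get $\fint_{B(y,r/10)}u\gtrsim1$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, the average of $u$ on any ball $B(z,m(z)/10)$ is at most a fixed multiple of its infimum there. Chaining such balls gives
\begin{equation}\label{lower}
 u(z)\gtrsim e^{-A\rho(y,z)}\qquad(z\in X),
\end{equation}
for some constant $A$.

Now fix $x$ and let $B=B(x,m(x))$. For $z\in B$ put $\tau(z)=1-d(x,z)/m(x)$. Since $m(z)\ge\tau(z)m(x)$, integration along a radius gives
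\begin{equation}\label{radial}
 \rho(x,z)\le\log(1/\tau(z)).
\end{equation}
By \eqref{basic}, $\gamma(B(y,r))\lesssim e^{C\rho(x,y)}\gamma(B)$. Combining this with \eqref{upper}--\eqref{radial}, we obtain
\begin{equation}\label{moment}
 \fint_BV^{4k}\tau^{2A}\le C_ke^{A'\rho(x,y)}m(y)^{-4k},
\end{equation}
where $A$ and $A'$ do not depend on $k$. If $m(x)<1$, then $\osc_B\phi=1$, and Morrey's inequality gives
\begin{equation}\label{morrey}
 \frac1{m(x)}\lesssim\Big(\fint_BV^{2n}\Big)^{1/(2n)}.
\end{equation}
This is also true if $m(x)=1$, because $V\ge1$. Let $k$ be so large that $q=2k/n$ exceeds $2A+1$. Then $\fint_B\tau^{-2A/(q-1)}\le C_k$, and H\"older's inequality with exponent $q$ turns \eqref{moment} and \eqref{morrey} into
\[
 \frac1{m(x)}\le C_k\,e^{A'\rho(x,y)/(4k)}\frac1{m(y)}.
\]
As $k$ can be taken arbitrarily large, this is (S).

By (S) with $\ep=1/2$ and \eqref{radial}, we have $m(z)\ge c\,\tau(z)^{1/2}m(x)$ on $B$ for some $c\in(0,1]$. Put $\tau_0=c^2/4$. At points with $\tau\ge\tau_0$ this gives $m\ge2\tau_0m(x)$. The rest of $B$ lies within distance $\tau_0m(x)$ of these points. Hence $m\simeq m(x)$ on the whole of $B$. In particular $V\lesssim1/m(x)$ on $B$, and \eqref{morrey} improves to $m(x)^{-2}\lesssim\fint_BV^2$. Writing $v_B=\fint_Bv$ and using the Poincar\'e inequality, we get for Lipschitz $v$
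\[
 \fint_B\frac{|v|^2}{m^2}\lesssim\fint_BV^2|v_B|^2+\fint_B\frac{|v-v_B|^2}{m(x)^2}\lesssim\fint_B\big(V^2|v|^2+|\nabla v|^2\big).
\]
The balls $B(x_j,m_j)$ have bounded overlap, since $m\simeq m_j$ on them. Summing over them and using \eqref{Vk} with $k=1$ gives $\|v/m\|_2\lesssim\|v\|_{1,2}$. Condition (D) follows from Lemma \ref{hardy}.
\end{proof}

\begin{thm}\label{main}
Let $X$ have bounded geometry and let $\phi\in C^\infty(X)$ be real-valued. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] \textup{(M$_{k,p}$)} holds for all $k\ge1$ and all $p\in(1,\infty)$;
\item[\textup{(ii)}] \textup{(M$_{k,p}$)} holds for all $k\ge1$ and one $p\in(1,\infty)$;
\item[\textup{(iii)}] $\phi$ satisfies \textup{(S)}, \textup{(D)}, and \textup{(R$_k$)} for all $k\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Lemmas \ref{nec1} and \ref{nec2} show that (ii) implies (iii), and Proposition \ref{suff} shows that (iii) implies (i).
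\end{proof}

For polynomials a single second order estimate already decides the matter.

\begin{cor}\label{polycor}
For a real polynomial $\phi$ on $\RR^n$, the following are equivalent: condition \textup{(P)}; \textup{(M$_{2,p}$)} for one $p\in(1,\infty)$; and \textup{(M$_{k,p}$)} for all $k\ge1$ and all $p\in(1,\infty)$.
\end{cor}

\begin{proof}
By Claim \ref{poly} and Theorem \ref{main}, we need only show that (M$_{2,p}$) implies (P). If (P) fails, there are points $y_i$ with $m(y_i)\to0$ such that $Q_i(z)=\phi(y_i+m(y_i)z)-\phi(y_i)$ exceeds $-1$ on $B(0,i)$. Each $Q_i$ has oscillation $1$ on the unit ball, so a subsequence converges to a non-constant polynomial $Q\ge-1$. Let $d\nu=e^{-Q}dz$. Rescaling $\|\nabla\phi\cdot\nabla u\|_p\lesssim\|u\|_{2,p}$ and passing to the limit gives
\[
 \|\nabla Q\cdot\nabla u\|_{L^p(\nu)}\lesssim\|\nabla^2u\|_{L^p(\nu)},\qquad u\in C_c^\infty(\RR^n).
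\]
Some derivative of $Q$ of positive order is a non-zero constant. Hence, by \eqref{oscpoly} and equivalence of norms, $\fint_{B_j}|\nabla Q|^p\gtrsim1$ on the balls $B_j$ associated with $Q$. Testing with coordinate functions cut off at radius $T\ge1$, we obtain
\[
 \nu(B(0,T/2))\lesssim\int_{B(0,T)}|\nabla Q|^p\,d\nu\lesssim T^{-p}\nu(B(0,2T)).
\]
This forces $\nu(B(0,T))$ to grow faster than any power of $T$, contradicting $Q\ge-1$.
\end{proof}

\begin{rmk}
Passing to limiting polynomials is the method of Helffer and Nourrigat, whose criterion for maximal $L^2$ estimates excludes local minima of such limits \cite{HN}. The scale \eqref{oscpoly} and the final step of Lemma \ref{nec2} follow the Fefferman--Phong treatment of Schr\"odinger operators, as developed by Shen \cite{Sh}.
\end{rmk}

\section{The endpoint: $H^1_\phi$}

In this section $\phi$ is admissible, and so need only be locally Lipschitz. The operator $\cL^{-1/2}$ is bounded and injective on $L^1(\gamma)$. We study the Banach space
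\[
 H^1_\phi=\{f\in L^1(\gamma):\cL^{-1/2}f\in W^{1,1}(\gamma)\},\qquad
 \|f\|_{H^1_\phi}=\|f\|_1+\|\nabla\cL^{-1/2}f\|_1.
\]

\subsection{Atomic decomposition}

\begin{dfn}
An \emph{atom} is a function $a=\cL^{1/2}b$, where $b$ is Lipschitz, vanishes outside a ball $B=B(x,r)$ with $r\le m(x)/8$, and satisfies $\|\nabla b\|_\infty\le1/\gamma(B)$.
\end{dfn}

We approximate square roots on $L^1$ as follows. If $1-T$ generates a strongly continuous contraction semigroup, put
\[
 S_\Lambda(T)=\frac1\pi\int_0^\Lambda\big(1-\lambda(\lambda+T)^{-1}\big)\frac{d\lambda}{\sqrt\lambda}.
\]
Then $T^{-1/2}S_\Lambda(T)=\frac2\pi\arctan\sqrt{\Lambda/T}$. These operators are uniformly bounded by the sectorial functional calculus \cite[Chapter 2]{Haa}, since $\frac2\pi\arctan z^{-1/2}-(1+z)^{-1}$ decays like a power at $0$ and $\infty$. They tend strongly to the identity as $\Lambda\to\infty$. Thus $v$ is in the domain of $T^{1/2}$ exactly when $S_\Lambda(T)v$ converges, and the limit is then $T^{1/2}v$.

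\begin{lem}\label{atombound}
If $b\in W^{1,2}(\gamma)$ vanishes outside a bounded measurable set $E$, then $\|\cL^{1/2}b\|_{H^1_\phi}\lesssim\gamma(E)^{1/2}\|b\|_{1,2}$. In particular, atoms are uniformly bounded in $H^1_\phi$.
\end{lem}

\begin{proof}
The bound for $\|\nabla b\|_1$ is the Cauchy--Schwarz inequality. For the other term we may assume $b\ge0$. As $\lambda(\lambda+\cL)^{-1}$ is a positive contraction on $L^1(\gamma)$, the function $S_\Lambda(\cL)b$ is non-positive outside $E$ and has non-negative integral. Hence
\[
 \|S_\Lambda(\cL)b\|_1\le2\int_E|S_\Lambda(\cL)b|\,d\gamma\le2\gamma(E)^{1/2}\|\cL^{1/2}b\|_2,
\]
and Fatou's lemma applies.
\end{proof}

To go in the other direction we remove the potential on each ball $B_j$. Let $\mathrm{Ric}\ge-K$ with $K\ge0$, and define on $L^1(\mu)$
\[
 A_j=\kappa_j^2-\Delta,\qquad\kappa_j=\frac{\sqrt{2K+1}}{m_j},\qquad
 |v|_j=\|\nabla v\|_{L^1(\mu)}+\kappa_j\|v\|_{L^1(\mu)}.
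\]
We use the gradient estimate $|\nabla e^{s\Delta}v|\le e^{Ks}e^{s\Delta}|\nabla v|$ for the unweighted heat semigroup \cite{B87}.

\begin{lem}\label{local}
Let $f\in H^1_\phi$, $u=\cL^{-1/2}f$, and $u_j=\eta_ju$. Then $u_j$ is in the domain of $A_j^{1/2}$, and
\[
 \sum_jw_j\big(\|A_j^{1/2}u_j\|_{L^1(\mu)}+|u_j|_j\big)\lesssim\|f\|_{H^1_\phi}.
\]
\end{lem}

\begin{proof}
By \eqref{norms} with $k=p=1$, we have $\sum_jw_j|u_j|_j\lesssim\|f\|_{H^1_\phi}$. Write $i\sim j$ if $B_i$ meets $2B_j$. Fix $j$ and consider either $T=\cL$ on $L^1(\gamma)$ with $\zeta=\chi_j$, or $T=A_i$ on $L^1(w_i\mu)$ with $i\sim j$ and $\zeta=\eta_i\chi_j$. In both cases the second order terms of $T\zeta-\zeta A_j$ cancel, and (R$_1$) gives
\[
 |(T\zeta-\zeta A_j)h|\lesssim\kappa_j\big(|\nabla h|+\kappa_j|h|\big)\ind_{2B_j}.
\]
The gradient estimate gives $|(\lambda+A_j)^{-1}v|_j\le(\lambda+\kappa_j^2/2)^{-1}|v|_j$. For $v\in C_c^\infty$, and then by density for $v\in W^{1,1}(\mu)$, the resolvent identity yields
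\[
 S_\Lambda(T)(\zeta v)-\zeta S_\Lambda(A_j)v
 =\frac1\pi\int_0^\Lambda\sqrt\lambda\,(\lambda+T)^{-1}(T\zeta-\zeta A_j)(\lambda+A_j)^{-1}v\,d\lambda.
\]
The norm of the integrand is $O\big(\lambda^{-1/2}\kappa_j(\lambda+\kappa_j^2)^{-1}w_j|v|_j\big)$. So the integral converges absolutely as $\Lambda\to\infty$, with norm $O(w_j|v|_j)$.

Apply the first case to $v=u_j$ and sum over $j$:
\[
 S_\Lambda(\cL)u=\sum_j\chi_jS_\Lambda(A_j)u_j+e_\Lambda .
\]
Multiply by $\eta_i$, apply the second case, and use $\sum_{j:\,i\sim j}\eta_i\chi_ju_j=u_i$:
\[
 S_\Lambda(A_i)u_i=\eta_i\big(S_\Lambda(\cL)u-e_\Lambda\big)+\sum_{j:\,i\sim j}e_{ij,\Lambda}.
\]
Here $\|e_\Lambda\|_1\lesssim\sum_jw_j|u_j|_j$ and $\|e_{ij,\Lambda}\|_{L^1(w_i\mu)}\lesssim w_j|u_j|_j$, and all terms on the right converge as $\Lambda\to\infty$. Passing to the limit and summing the norms over $i$ proves the lemma.
\end{proof}

Following Haj\l asz \cite{Haj}, call $g\ge0$ a \emph{pointwise gradient} of $v$ on a set if
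\[
 |v(x)-v(y)|\le d(x,y)(g(x)+g(y))
\]
for all $x,y$ in that set outside a null set. The next lemma adapts the subharmonicity argument of Stein and Weiss \cite{SW}. It is close to the Riesz characterisation of the local Hardy space by Meda and Veronelli \cite{MV}, but we need a constant independent of $\kappa_j$.

\begin{lem}\label{SWlem}
If $v\in W^{1,1}(\mu)$ is real-valued and in the domain of $A_j^{1/2}$, then it has a pointwise gradient $g$ on $X$ with $\|g\|_{L^1(\mu)}\lesssim\|A_j^{1/2}v\|_{L^1(\mu)}+|v|_j$, uniformly in $j$.
\end{lem}

\begin{proof}
We drop the index $j$. On $Y=X\times(0,\infty)$ the function $U=e^{-t\sqrt A}v$ satisfies $\Delta_YU=\kappa^2U$. Let $F=(|\nabla_YU|^2+\kappa^2U^2)^{1/2}$. Let $H$ be the Hessian of $U$, with operator norm $\|H\|$ and Hilbert--Schmidt norm $|H|$, and put $D=|H|^2-\|H\|^2$. Where $F>0$, the Cauchy--Schwarz inequality and Bochner's formula give
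\begin{align*}
 |\nabla_YF|^2&\le\|H\|^2+\kappa^2|\nabla_YU|^2,\\
 F\Delta_YF+|\nabla_YF|^2&\ge|H|^2+\kappa^2|\nabla_YU|^2+(\kappa^2-K)F^2.
\end{align*}
Thus $F\Delta_YF\ge D+\kappa^2F^2/2$. Each eigenvalue of $H$ is $\kappa^2U$ minus the sum of the other $n$, so $\|H\|^2\le(n+1)(\kappa^4U^2+D)$. It follows that $|\nabla_YF|^2\le2(n+1)F\Delta_YF$. Hence $F^q$ is subharmonic for $q=1-1/(2n+2)$.

Let $P_t=e^{-t\sqrt{-\Delta}}$ and $h=|A^{1/2}v|+|\nabla v|+\kappa|v|$. Subordination and the gradient estimate give $F(\cdot,t)\le P_th$. In particular $F$ is bounded for $t\ge s>0$. Since $X$ is stochastically complete, the maximum principle gives $F(\cdot,t+s)^q\le P_t((P_sh)^q)$. Letting $s\to0$, we obtain $F(\cdot,t)^q\le P_t(h^q)$.

Put $g_0=(\sup_{t>0}P_t(h^q))^{1/q}$. Stein's maximal theorem \cite{S70} on $L^{1/q}(\mu)$ gives $\|g_0\|_{L^1(\mu)}\lesssim\|h\|_{L^1(\mu)}$. Harnack's inequality for the positive harmonic function $P_t(h^q)$ gives $F(z,t)\lesssim g_0(x)$ whenever $d(x,z)\le t\le1$. If $d(x,y)\le1$, integrate $\nabla_YU$ from $(x,0)$ up to height $d(x,y)$, across, and down to $(y,0)$. This shows that $g=Cg_0+|v|$ is a pointwise gradient, the last term accounting for $d(x,y)>1$.
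\end{proof}

The last ingredient is a Lipschitz truncation, as used for Hardy--Sobolev spaces by Koskela and Saksman \cite{KS} and by Badr and Dafni \cite{BD}.

\begin{lem}\label{trunc}
Let $1\le p<\infty$. Suppose that the real function $v\in L^p(\mu)$ vanishes outside $B_j$ and has a pointwise gradient $g$ on $2B_j$ which is $p$-integrable there. Then $v=\sum_{k\in\mathbb Z}h_k$ in $L^1(\mu)$, where $h_k$ is $6\cdot2^k$-Lipschitz and vanishes outside an open set $\Omega_k\subset2B_j$, and
\[
 \sum_k2^{kp}\mu(\Omega_k)\lesssim\int_{2B_j}(g+|v|/m_j)^p\,d\mu .
\]
\end{lem}

\begin{proof}
The function $(g+20|v|/m_j)\ind_{2B_j}$ is a pointwise gradient of $v$ on $X$. Make it infinite on the exceptional null set, and choose a lower semicontinuous majorant $G$ which vanishes outside $2B_j$ and has comparable $L^p$ norm. The sets $\Omega_k=\{G>2^k\}$ are open and satisfy the estimate. Outside $\Omega_k$ the function $v$ is $2^{k+1}$-Lipschitz. Extend this restriction to a $2^{k+1}$-Lipschitz function $v_k$ on $X$. Then $|v_k|\le2^{k+1}\ind_{2B_j}$ and $|v-v_k|\le(|v|+2^{k+1})\ind_{\Omega_k}$. So in $L^1(\mu)$ we have $v_k\to0$ as $k\to-\infty$ and $v_k\to v$ as $k\to\infty$. Take $h_k=v_{k+1}-v_k$.
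\end{proof}

\begin{thm}\label{atomic}
Let $\phi$ be admissible. A function $f\in L^1(\gamma)$ satisfies $\nabla\cL^{-1/2}f\in L^1(\gamma)$ if and only if $f=\sum_i\lambda_ia_i$ with atoms $a_i$ and $\sum_i|\lambda_i|<\infty$. Moreover
\[
 \|f\|_1+\|\nabla\cL^{-1/2}f\|_1\simeq\inf\sum_i|\lambda_i|,
\]
the infimum being taken over all such decompositions.
\end{thm}

\begin{proof}
One direction is Lemma \ref{atombound}. For the other, let $f\in H^1_\phi$ be real-valued. Lemmas \ref{local}, \ref{SWlem}, and \ref{trunc} give
\[
 \cL^{-1/2}f=\sum_{j,k}h_{j,k},\qquad\sum_{j,k}2^k\gamma(\Omega_{j,k})\lesssim\|f\|_{H^1_\phi}.
\]
Take a Whitney covering of $\Omega_{j,k}$ by balls $B$ of bounded overlap, each with radius $r_B$ equal to half the distance from its centre to the complement. Let $\varphi_B$ be a subordinate partition of unity with $|\nabla\varphi_B|\lesssim1/r_B$. Since $\Omega_{j,k}\subset2B_j$, these balls are small enough to carry atoms. On $B$ we have $|h_{j,k}|\lesssim2^kr_B$, so $\cL^{1/2}(\varphi_Bh_{j,k})$ is $C2^k\gamma(B)$ times an atom. These coefficients have sum $O(\|f\|_{H^1_\phi})$, and the resulting series converges in $H^1_\phi$. Its sum has the same image as $f$ under $\cL^{-1/2}$, and therefore equals $f$.
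\end{proof}

\begin{rmk}
The closest earlier result is due to Martini, Meda, Vallarino, and Veronelli \cite{MMVV}. On unweighted manifolds with a spectral gap they use an $L^1$ Sobolev inequality to identify the Riesz--Hardy space with the image of a local Hardy space under $L^{1/2}(1+L)^{-1/2}$. Here \eqref{H} plays the part of that inequality. As in their work, the square root matters: the functions $b$ have compact support, but the atoms need not.
\end{rmk}

\subsection{Interpolation and tent spaces}

\begin{cor}
Let $\phi$ be admissible, $0<\theta<1$, and $1/p=1-\theta/2$. Then $[H^1_\phi,L^2(\gamma)]_\theta=L^p(\gamma)$.
\end{cor}

\begin{proof}
One inclusion follows from $H^1_\phi\subset L^1(\gamma)$. Conversely, let $f\in L^p(\gamma)$ be real-valued and put $u=\cL^{-1/2}f$. By Proposition \ref{suff} and \eqref{norms}, $\|\nabla u\|_p+\|u/m\|_p\lesssim\|f\|_p$. A multiple of the local maximal function of $|\nabla(\eta_ju)|$ is a pointwise gradient of $\eta_ju$ on $2B_j$ \cite{Haj}. Lemma \ref{trunc} then gives $u=\sum h_{j,k}$ with $\sum2^{kp}\gamma(\Omega_{j,k})\lesssim\|f\|_p^p$. For a finite set $I$ of pairs $(j,k)$, put
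\[
 \sigma_I=\sum_I2^{kp}\gamma(\Omega_{j,k}),\qquad
 \Phi(z)=\sum_I2^{k(p(1-z/2)-1)}h_{j,k}.
\]
When $\operatorname{Re}z=0$, Lemma \ref{atombound} gives $\|\cL^{1/2}\Phi(z)\|_{H^1_\phi}\lesssim\sigma_I$. When $\operatorname{Re}z=1$, bounded overlap in $j$ and geometric summation in $k$ give
\[
 |\Phi(z)|+|\nabla\Phi(z)|\lesssim\sum_I2^{kp/2}\ind_{\Omega_{j,k}}\lesssim\Big(\sum_I2^{kp}\ind_{\Omega_{j,k}}\Big)^{1/2},
\]
so that $\|\cL^{1/2}\Phi(z)\|_2\lesssim\sigma_I^{1/2}$. Hence $\cL^{1/2}\Phi(\theta)=\sum_I\cL^{1/2}h_{j,k}$ has norm $O(\sigma_I^{1/p})$ in the interpolation space. The full series therefore converges there, with norm $O(\|f\|_p)$. Applying $\cL^{-1/2}$ identifies its sum with $f$.
\end{proof}

Finally, suppose that we are in the setting of \cite{AK}: the manifold is geometrically doubling, and for each $\alpha$ the measure $\gamma$ is doubling on the balls $B(x,r)$ with $r\le\alpha m(x)$. This is so for polynomial potentials. The tent space $\mathfrak t^{p,2}(\gamma)$ consists of the functions $F$ on $\{(y,t):0<t<m(y)\}$ for which
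\[
 x\mapsto\Big(\iint_{d(x,y)<t<m(y)}|F(y,t)|^2\frac{d\gamma(y)\,dt}{t\,\gamma(B(y,t))}\Big)^{1/2}
\]
belongs to $L^p(\gamma)$. A tent atom over a ball $B=B(x,r)$, with $r\le5m(x)$, is supported in $\{(y,t):B(y,t)\subset B\}$ and has $\mathfrak t^{2,2}$ norm at most $\gamma(B)^{-1/2}$. By \cite[Section 4.1]{AK}, $\mathfrak t^{1,2}(\gamma)$ is the space of absolutely summable combinations of tent atoms, with equivalent norm.

\begin{cor}
In this setting let $\phi$ be admissible, and put $\psi(s)=2(1-\cos s)/s^2$. Then
\[
 \pi F=\int_0^1t\cL^{1/2}\psi(t\cL^{1/2})F(\cdot,t)\,\frac{dt}t
\]
extends to a bounded surjection from $\mathfrak t^{1,2}(\gamma)$ onto $H^1_\phi$.
\end{cor}

\begin{proof}
By the spectral theorem, $\pi$ is bounded from $\mathfrak t^{2,2}(\gamma)$ to $L^2(\gamma)$. We use finite propagation speed \cite{Si}: if $g$ is even, entire of exponential type $t$, and bounded on $\RR$, then $g(\cL^{1/2})$ enlarges supports by at most $t$. Thus for a tent atom $F$ over $B$ the function $\cL^{-1/2}\pi F$ vanishes outside $\overline B$, and Lemma \ref{atombound} gives $\|\pi F\|_{H^1_\phi}\lesssim1$. For boundedly supported $F\in\mathfrak t^{1,2}\cap\mathfrak t^{2,2}$, the decomposition in \cite{AK} is obtained by multiplying $F$ by a partition of unity, so it converges in $\mathfrak t^{2,2}$ too. Such functions are dense, and boundedness follows.

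For surjectivity, let $\cL^{1/2}b$ be an atom with ball $B$ of radius $r$. Choose a smooth $\omega$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Integrating the $t$-derivative of $\omega(t/r)\psi(ts)^2$ gives $1=\int_0^r\psi(ts)g_t(s)\,dt$, where
\[
 g_t(s)=-r^{-1}\omega'(t/r)\psi(ts)-2\omega(t/r)s\psi'(ts),\qquad
 \int_0^r|g_t(s)|^2\frac{dt}t\lesssim r^{-2}+s^2.
\]
Hence $F(\cdot,t)=g_t(\cL^{1/2})b$ is a bounded multiple of a tent atom over $3B$, and $\pi F=\cL^{1/2}b$. Now apply Theorem \ref{atomic}.
\end{proof}

\appendix

\section{A polynomial potential with unbounded Riesz transform}\label{appA}

Without (P), even the first order Riesz transform may be unbounded.

\begin{prop}
For $\phi(x,y,z)=y^2(1-x^2z^2)^2$ on $\RR^3$, the operator $\nabla\cL^{-1/2}$ is unbounded on $L^p(\gamma)$ for every $2<p<\infty$.
\end{prop}

\begin{proof}
Boundedness would imply $\|\nabla u\|_p\lesssim\|\cL u\|_p$ for $u\in C_c^\infty$. Let $W(s)=(1-s^2)^2$, and fix $\delta>0$ with $(1-\delta)/2>1/p$. Take an even $\vartheta\in C_c^\infty(-1,1)$, with $0\le\vartheta\le1$, which equals $1$ where $|s|<1$ and $W\ge\delta$. Take $\zeta\in C_c^\infty(\RR)$ equal to $1$ on $[-S,S]$, where $S>1$ and $W(S)\ge p$. For large $Y$ put $Z=e^{(1-\delta)Y^2/2}$ and
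\[
 h(s,y)=\frac{\int_0^s\vartheta e^{y^2W}}{\int_0^1\vartheta e^{y^2W}},\qquad
 u=h(xz,y)\,\zeta(xz)\,\zeta(Y(y-Y))\,\zeta(z-Z).
\]
The support of $u$ has Lebesgue measure $O(1/Z)$. On it $|x|\lesssim1/Z$, and the denominator of $h$ is comparable to $e^{Y^2}/Y$. The terms of $\cL u$ without $x$-derivatives are $O(Y^C)$. In the variable $s=xz$, the remaining part of $\cL$ is $z^2(-\partial_s^2+y^2W'\partial_s)$. For $|s|\le S$ it produces only a term containing $\vartheta'$, of size $O(Z^2Ye^{-(1-\delta)Y^2})=O(Y)$. For $|s|>S$ it produces $O(Z^2Y^2)$, but there $e^{-\phi/p}\lesssim e^{-Y^2}$. Since $\phi\ge0$, we conclude that $\|\cL u\|_p\lesssim Y^CZ^{-1/p}$.

On the set where $|s|\le1/Y$, $|y-Y|\le1/Y$, and $|z-Z|\le1$, we have $|\partial_xu|\gtrsim Z$ and $e^{-\phi}\gtrsim e^{-Y^2}$. Hence
\[
 \frac{\|\nabla u\|_p}{\|\cL u\|_p}\gtrsim Y^{-C}e^{((1-\delta)/2-1/p)Y^2}\to\infty.\qedhere
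\]
\end{proof}

\section{The local Gaussian Hardy space}\label{appB}

Let $\gamma$ be the standard Gaussian measure on $\RR^n$, and in this appendix let $m(x)=\min(1,|x|^{-1})$. In the normalisation of \cite{AK}, the space $\mathfrak h^1(\gamma)$ of \cite{P14} is the completion of $C_c^\infty$ in the norm $\|u\|_1+\|Su\|_1$, where
\[
 Su(x)^2=\int_0^{2m(x)}\frac1{\gamma(B(x,t))}\int_{B(x,t)}|t\nabla e^{-t^2L}u|^2\,d\gamma\,\frac{dt}t.
\]

\begin{prop}
The operator $\nabla L^{-1/2}$ is not bounded from $\mathfrak h^1(\gamma)$ to $L^1(\gamma)$.
\end{prop}

\begin{proof}
Let $u\ge0$ be a smooth bump supported in $B=B(z,m(z))$, with $\int u\,d\gamma=1$ and $|\nabla u|\lesssim1/(m(z)\gamma(B))$. Since $Lx_1=x_1$,
\[
 \int\partial_1L^{-1/2}u\,d\gamma=\int x_1L^{-1/2}u\,d\gamma=\int x_1u\,d\gamma\ge z_1-1.
\]
It therefore suffices to show that $\|Su\|_1\lesssim1$ uniformly in $z$. On $2B$ we have $Su\lesssim1/\gamma(B)$, because $|\nabla e^{-sL}u|\le\|\nabla u\|_\infty$. Elsewhere we use the Mehler kernel with respect to $\gamma$,
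\[
 M_s(y,w)=(1-e^{-2s})^{-n/2}\exp\Big(\frac{|y|^2}2-\frac{|y-e^{-s}w|^2}{2(1-e^{-2s})}\Big).
\]
If $|y-x|<t<2m(x)$, then $t|y|\lesssim1$ and $|y-e^{-t^2}w|\ge e^{-4}|x-w|-Ct$. Hence
\[
 t|\nabla_yM_{t^2}(y,w)|\lesssim e^{|x|^2/2}t^{-n}e^{-c|x-w|^2/t^2}.
\]
For $x\notin2B$ this gives $e^{-|x|^2/2}Su(x)\lesssim m(x)|x-z|^{-n-1}$. For such $x$, the inequalities $1/m(z)\le1/m(x)+|x-z|$ and $m(x)\le1$ imply $m(x)\lesssim(m(z)|x-z|)^{1/2}$. Integrating over the complement of $2B$ completes the proof.
\end{proof}

\begin{rmk}
This concerns only the Riesz transform estimate in \cite[Section 6]{P14}. It does not conflict with the main theorem of that paper, the equivalence of the maximal and quadratic norms.
\end{rmk}

\end{document}
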